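\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ty}[2]{\mathsf{#1}_{#2}}
\newcommand{\Bh}{\widehat{B}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Poisson generators for the diagonal invariants of a Coxeter group}
\author{Claude}
\date{Autonomous unpublished manuscript}

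\begin{abstract}
Let $W$ be a finite Coxeter group with reflection representation $\h$. Wallach showed that, in classical type, the ring $\C[\h\times\h^*]^W$ is generated as a Poisson algebra by its subrings $\C[\h]^W$ and $\C[\h^*]^W$.

In this article we settle the question for all $W$. The statement holds if and only if $W$ has no factor of type $\ty F4$, $\ty H4$ or $\ty E8$. In particular, it holds in types $\ty E6$ and $\ty E7$. For each of the three exceptions, the two subrings generate a Poisson subalgebra of finite codimension, which misses an explicit $\SL_2$-invariant.

As a consequence, we obtain generators for spherical rational Cherednik algebras and for Calogero--Moser spaces, with no restriction on the parameter.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a finite Coxeter group with reflection representation $\h$. An important step in Wallach's work \cite{Wal} on the Harish-Chandra homomorphism is to show that the algebra $\mathcal D(\h)^W$ of invariant differential operators is generated by the invariant functions $\C[\h]^W$ and the invariant constant coefficient operators $\C[\h^*]^W$. In classical type, he deduced this from a stronger statement about symbols. Write
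\[
A=\C[\h\times\h^*]^W,
\]
and let $B\subset A$ be the Poisson subalgebra generated by $\C[\h]^W$ and $\C[\h^*]^W$. The stronger statement is that $B=A$. We consider here the problem of deciding for which $W$ it is true.

In types $\ty An$ and $\ty Bn$, and for dihedral groups, $A$ is generated by the polarizations of $\C[\h]^W$, and these belong to $B$; see \cite{Wey}, \cite{Hun}. In type $\ty Dn$ one needs Wallach's generalized polarizations, which are iterated Poisson brackets. These are known to be insufficient in type $\ty F4$ \cite{Wal}, \cite{Hun}.

Later work went around the problem. Levasseur and Stafford \cite[Theorem~5]{LS} proved the statement about $\mathcal D(\h)^W$ for every finite group. Their argument uses the simplicity of that ring and gives no information about symbols. Berest, Etingof and Ginzburg \cite[\S4]{BEG} extended it to spherical Cherednik algebras at regular parameters. For this they proved a weak form of the Poisson statement, in which the discriminant is inverted \cite[Lemma~4.7]{BEG}. Chen, Eshmatov, Eshmatov and Tikaradze \cite{CEET} proved Poisson generation for those Calogero--Moser deformations of $A$ that are smooth. To our knowledge, the problem itself has remained open in types $\ty E6$, $\ty E7$ and $\ty E8$, and we have not found types $\ty H3$ and $\ty H4$ in the literature either.

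\subsection*{The classification}

Our main result is a complete answer.

\begin{thm*}(\ref{thm:main})
The Poisson algebra $\C[\h\times\h^*]^W$ is generated by $\C[\h]^W$ and $\C[\h^*]^W$ if and only if $W$ has no irreducible factor of type $\ty F4$, $\ty H4$ or $\ty E8$.
\end{thm*}

The group $\SL_2$ acts on $A$ and preserves $B$. We detect the three exceptions by comparing $A^{\SL_2}$ with $B^{\SL_2}$ in low degree.

Most of the article is concerned with $\ty E6$ and $\ty E7$. We never compute generators of the ring $A$. Instead, we collect its elements into exponential sums
\[
\sum_{w\in W}e^{(w\lambda)(x)}\,(wf)(y),
\]
where $\lambda$ is a weight and $f$ a polynomial, and argue by induction on the length of $\lambda$. The induction starts from the minuscule weights. This is consistent with the list of exceptions, since $\ty F4$ and $\ty E8$ have no minuscule weights. The sums are the classical dressed monopole operators of the theory of Coulomb branches, and the idea of generating an algebra from the minuscule ones is taken from there; see \cite{BFN}, \cite{Wee}. Products alone are not enough for our purposes. We also use Poisson brackets and the element of $\GL_2$ that exchanges $x$ and $y$. All calculations are done by hand.

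\subsection*{Finite codimension}

The three exceptional groups are not proper parabolic subgroups of any irreducible finite Coxeter group. Thus, Theorem~\ref{thm:main} applies locally at every point of $(\h\times\h^*)/W$ other than the origin. This leads to a statement without exceptions.

\begin{thm*}(\ref{thm:codim})
If $W$ is irreducible then $B$ has finite codimension in $A$.
\end{thm*}

\subsection*{Rational Cherednik algebras}

Let $U_{t,c}=eH_{t,c}e$ be the spherical rational Cherednik algebra of $W$ \cite{EG}. When $t=0$, it is the Poisson algebra of functions on the Calogero--Moser space. Let $U'_{t,c}$ be the subalgebra (the Poisson subalgebra, if $t=0$) generated by $\C[\h]^W$ and $\C[\h^*]^W$.

\begin{cor*}(\ref{cor:cherednik})
Let $W$ be irreducible and $t,c$ arbitrary.
\begin{enumerate}
\item[(i)] If $W$ is not of type $\ty F4$, $\ty H4$ or $\ty E8$ then $U'_{t,c}=U_{t,c}$.
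\item[(ii)] In all types, $\dim U_{t,c}/U'_{t,c}\le\dim A/B<\infty$.
\item[(iii)] If $t\ne0$ and $U_{t,c}$ has no non-zero finite-dimensional modules then $U'_{t,c}=U_{t,c}$.
\end{enumerate}
\end{cor*}

Part (i) removes the regularity assumption of \cite{BEG} in types $\ty E6$, $\ty E7$ and $\ty H3$, and it applies to singular Calogero--Moser spaces. We do not know whether $U'_{1,c}=U_{1,c}$ for every $c$ in the three exceptional types.

\subsection*{Outline of the article}

Section~\ref{sec:basic} gives the basic properties of $B$ and recalls the classical types. In Section~\ref{sec:exp} we introduce exponential sums and the notion of a good vector, and we deal with type $\ty H3$. In Section~\ref{sec:ends} we show that the fundamental weights at the ends of the diagrams $\ty E6$ and $\ty E7$ are good. Section~\ref{sec:sums} gives a criterion for a sum of good vectors to be good, and the induction is carried out in Section~\ref{sec:induction}. The exceptions are treated in Section~\ref{sec:exceptions}. The results on finite codimension and on Cherednik algebras are proved in Section~\ref{sec:cherednik}.

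\subsection*{Conventions}

The ground field is $\C$. Simple roots $\alpha_i$ and fundamental weights $\omega_i$ are numbered as in \cite{Bou}, and roots of simply laced systems have squared length $2$. If $R$ is a graded ring then $R_+$ is its part of positive degree. In variables $z_1,\dots,z_m$, we write $p_k$ for the power sums and $e_k$ for the elementary symmetric functions, so that $e_k=0$ for $k>m$ and
\begin{equation}\label{eq:newton}
\sum_{k\ge0}e_ku^k=\exp\Big(\sum_{k\ge1}(-1)^{k-1}\frac{p_k}{k}u^k\Big).
\end{equation}

\section{Diagonal invariants}\label{sec:basic}

In this section we fix notation and reduce the problem to the exceptional groups.

\subsection{Setup}

We identify $\h^*$ with $\h$ by means of an invariant inner product. Let $S=\C[\h]$. A vector $v\in\h$ is regarded as a linear function $v\in S$. It also defines a derivation $\partial_v$ of $S$, with $\partial_vu=(v,u)$. Its stabilizer is denoted $W_v$.

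Points of $\h\times\h$ are written $(x,y)$, so each $f\in S$ gives two functions $f(x)$ and $f(y)$. The Poisson bracket is normalized by $\{u(y),v(x)\}=(u,v)$. Thus, $A=\C[\h\times\h]^W$, and $B$ is the Poisson subalgebra generated by all $f(x)$ and $f(y)$ with $f\in S^W$.

The group $\GL_2$ acts on $\h\times\h=\h\otimes\C^2$, and hence on $A$.

\begin{lem}\label{lem:gl2}
The algebra $B$ is $\GL_2$-stable. In particular, it is bigraded and stable under the exchange of $x$ and $y$.
\end{lem}

\begin{proof}
It is graded because its generators and the bracket are homogeneous. It contains $(x,x)$ and $(y,y)$, whose Hamiltonian vector fields generate the action of $\mathfrak{sl}_2$.
\end{proof}

If $0\neq f\in S^W$ is homogeneous of degree $d$ then the functions $f(ax+by)$ span an irreducible $\SL_2$-submodule $V_d\subset B$ of dimension $d+1$. Its elements are the \emph{polarizations} of $f$.

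If $(W,\h)$ is a product of two reflection groups then both $A$ and $B$ are the tensor products of the corresponding algebras for the factors. For the trivial group, $B=A$. Therefore, it suffices to consider irreducible $W$.

\subsection{The classical types}

The following is due to Weyl \cite{Wey} and Wallach \cite{Wal}. We include a short proof.

\begin{prop}\label{prop:classical}
In types $\ty An$, $\ty Bn$ and $\ty Dn$ we have $B=A$.
\end{prop}

\begin{proof}
In the first two cases, $A$ is generated by power sums $\sum_ix_i^ay_i^b$, with $a+b$ even in type $\ty Bn$. These are polarizations.

In type $\ty Dn$, the ring $A$ is the direct sum of the invariants of type $\ty Bn$ and $\Sym^nY$, where $Y$ is the space of odd polynomials in two variables $\xi,\eta$. Here $\xi^n\in\Sym^nY$ corresponds to $x_1\cdots x_n\in B$. Let $\mathfrak g$ be the Lie algebra of even polynomials $m(\xi,\eta)$ without constant term. Its natural action on $\Sym^nY$ is given by the bracket with $\sum_im(x_i,y_i)\in B$. Thus, it suffices to show that $\xi^n$ generates this module.

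Let $Y_N$ be the quotient of $Y$ by the terms of degree greater than $N$. Since $\{m,\xi\}=\partial m/\partial\eta$, we have $\mathfrak g\cdot\xi=Y_N$. So $\xi$ has an open orbit under the connected subgroup of $\GL(Y_N)$ defined by $\mathfrak g$. The $n$th powers of the points of this orbit span $\Sym^nY_N$. Hence $\xi^n$ generates $\Sym^nY_N$ for every $N$, which suffices because the modules are graded.
\end{proof}

\section{Exponential sums}\label{sec:exp}

From now on $W$ is irreducible. Let $\Bh$ be the algebra of power series in $x$, with coefficients polynomial in $y$, all of whose bihomogeneous components lie in $B$. It is closed under the bracket. For $\lambda\in\h$ and $f\in S$, set
\[
\Theta(\lambda,f)=\sum_{w\in W}e^{(w\lambda)(x)}\,(wf)(y).
\]
Note that $\Theta(w\lambda,wf)=\Theta(\lambda,f)$. In particular, $\Theta(\lambda,f)$ does not change if $f$ is averaged over $W_\lambda$.

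\begin{defn}
A vector $\lambda\in\h$ is \emph{good} if $\Theta(\lambda,f)\in\Bh$ for all $f\in S^{W_\lambda}$, or equivalently for all $f\in S$.
\end{defn}

\begin{lem}\label{lem:dense}
The good vectors form a $W$-stable Zariski closed cone containing $0$. If this cone is Zariski dense then $B=A$.
\end{lem}

\begin{proof}
The vector $\lambda$ is good if and only if
\begin{equation}\label{eq:components}
\sum_{w\in W}(w\lambda)(x)^m\,(wf)(y)\in B\qquad\text{for all } m\ge0,\ f\in S.
\end{equation}
These conditions are closed, homogeneous and $W$-stable, and they hold at $\lambda=0$. As $\lambda$ varies over $\h$, the elements in \eqref{eq:components} span $A$.
\end{proof}

\subsection{A criterion for goodness}

For $\lambda\in\h$, define the finite-dimensional algebra
\[
Q_\lambda=S^{W_\lambda}\big/\big\langle f,\ \partial_\lambda f\ \big|\ f\in S^W_+\big\rangle .
\]
Taking $f$ to be the quadratic invariant shows that $\lambda=0$ in $Q_\lambda$.

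\begin{prop}\label{prop:criterion}
Assume that $Q_\lambda$ is spanned by $1$ and by elements of the form $\sum_{\eta\in O}\eta^k$, where $O$ is a $W_\lambda$-orbit of good vectors. Then $\lambda$ is good. In particular, $\lambda$ is good if $Q_\lambda=\C$.
\end{prop}

\begin{proof}
Let $M=\{g\in S^{W_\lambda}\mid\Theta(\lambda,g)\in\Bh\}$. This is a graded subspace containing $1$. For $f\in S^W$ we have
\[
f(y)\,\Theta(\lambda,g)=\Theta(\lambda,fg),\qquad \{f(y),\Theta(\lambda,g)\}=\Theta(\lambda,g\,\partial_\lambda f).
\]
So $M$ is stable under multiplication by $f$ and by $\partial_\lambda f$. If $f\in S^W_+$ then both have zero constant term. By induction on degree, $M=S^{W_\lambda}$ as soon as $M$ surjects onto $Q_\lambda$.

Let $\eta$ be good. Then $\sum_w(w\eta)(x)^k(w\lambda)(y)^m\in B$ for all $k,m$, by \eqref{eq:components}. Exchanging $x$ and $y$, we deduce from Lemma~\ref{lem:gl2} that $\Theta(\lambda,\eta^k)\in\Bh$. Hence $M$ contains the orbit sums in the statement.
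\end{proof}

\subsection{Dihedral and icosahedral groups}

The criterion is already sufficient in low rank. The dihedral case below is known \cite{Hun}.

\begin{prop}\label{prop:H3}
In types $\ty I2(m)$ and $\ty H3$ we have $B=A$.
\end{prop}

\begin{proof}
Let $q$ be the quadratic invariant. In the dihedral case, let $\eta$ span a mirror. Then $S^{W_\eta}=\C[\eta,q]$, so $Q_\eta=\C$ and $\eta$ is good. If $\lambda$ is real and regular then $Q_\lambda$ is a quotient of $S/\langle\lambda,q\rangle$, which is spanned by $1$ and $\eta$. Thus, $\lambda$ is good and Lemma~\ref{lem:dense} applies.

In type $\ty H3$, let $\eta$ be a vertex of the icosahedron. For a suitable complex coordinate $z$ on the real plane $\eta^\perp$, we have $S^{W_\eta}=\C[\eta,q,z^5+\bar z^5]$, and the twelve vertices are
\[
\pm\eta,\qquad \pm\big(a\eta+b(\epsilon z+\epsilon^{-1}\bar z)\big)\quad(\epsilon^5=1),
\]
with $ab\ne0$. Let $f$ be the sum of their sixth powers. Modulo $\eta$, the derivative $\partial_\eta f$ is a non-zero multiple of $z^5+\bar z^5$. Hence $Q_\eta=\C$, and all the vertices are good.

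Fix two linearly independent vertices $\eta_1,\eta_2$. Let $\lambda$ be a real regular vector such that their projections to $\lambda^\perp$ are non-zero and form an angle that is an irrational multiple of $\pi$. Almost every real vector has this property. Now $Q_\lambda$ is a quotient of $S/\langle\lambda,q\rangle=\C[z,\bar z]/\langle z\bar z\rangle$, where $z$ is a complex coordinate on $\lambda^\perp$. In this ring $\eta_j^k=c_j^kz^k+\bar c_j^k\bar z^k$ for $k\ge1$, and $(c_1/c_2)^k$ is not real. So $\eta_1^k$ and $\eta_2^k$ span the part of degree $k$. Therefore $\lambda$ is good, and we conclude by Lemma~\ref{lem:dense}.
\end{proof}

\section{The ends of the diagrams $\ty E6$ and $\ty E7$}\label{sec:ends}

In Sections~\ref{sec:ends}--\ref{sec:induction}, $W$ is of type $\ty E6$ or $\ty E7$, and $G$ is the corresponding simple group. The end nodes of the Dynkin diagram are $1,2,6$ and $1,2,7$ respectively. The goal of this section is the following statement, which is the combination of Lemmas~\ref{lem:minuscule}, \ref{lem:root} and \ref{lem:omega2}.

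\begin{prop}\label{prop:ends}
If $i$ is an end node then $\omega_i$ is good.
\end{prop}

Let $F_k\in S^W$ be the sum of the $k$th powers of the $27$ weights in $W\omega_1$ (type $\ty E6$), or of the $56$ weights in $W\omega_7$ (type $\ty E7$). It is classical \cite{Meh} that $S^W$ is freely generated by the $F_{d_i}$, where the degrees $d_i$ are
\[
2,5,6,8,9,12\qquad\text{and}\qquad 2,6,8,10,12,14,18
\]
respectively.

\subsection{Minuscule weights}

Consider type $\ty E6$ and $\omega=\omega_1$. The stabilizer $W_\omega$ has type $\ty D5$. Let $z_1,\dots,z_5$ be standard coordinates on $\omega^\perp$ and set $t=\omega/4$. The $27$ weights are $4t$, the ten weights $-2t\pm z_i$, and the sixteen weights $t+\sigma$, where $\sigma=\frac12(\pm z_1\pm\dots\pm z_5)$ has an even number of minus signs. The sums $s_k=\sum_\sigma\sigma^k$ are given by
\begin{equation}\label{eq:spin}
\sum_k\frac{s_k}{k!}=16\prod_i\cosh\frac{z_i}2+16\prod_i\sinh\frac{z_i}2 .
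\end{equation}
Modulo $t$, we have $F_5\equiv60\,e_5$ and, for even $k\ge2$,
\begin{equation}\label{eq:E6}
F_k\equiv s_k+2p_k,\qquad \partial_\omega F_{k+1}\equiv\tfrac{k+1}3\,(s_k-4p_k).
\end{equation}

\begin{lem}\label{lem:minuscule}
The weights $\omega_1,\omega_6$ of $\ty E6$ and the weight $\omega_7$ of $\ty E7$ are good.
\end{lem}

\begin{proof}
In type $\ty E6$ we have $S^{W_\omega}=\C[t,p_2,p_4,p_6,p_8,e_5]$. The formulas above show that all these generators vanish in $Q_\omega$. So $\omega_1$ is good, and hence so is $\omega_6\in-W\omega_1$.

In type $\ty E7$, take $\omega=\omega_7$ and $t=\omega/3$. Then $W_\omega$ has type $\ty E6$. The $56$ weights are $\pm3t$ and $\pm(t+\nu)$, where $\nu$ runs over the $27$ weights of $\ty E6$. Write $F'_k=\sum\nu^k$. Modulo $t$, we have $F_k\equiv2F'_k$ for even $k>0$, and $\partial_\omega F_{k+1}\equiv(k+1)F'_k$ for odd $k$. Since $t$ and the $F'_k$ generate $S^{W_\omega}$, we get $Q_\omega=\C$.
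\end{proof}

The equality $Q_\omega=\C$ is an instance of Ginzburg's description \cite{Gin} of the cohomology of a minuscule flag variety by means of the centralizer of a principal nilpotent element.

\subsection{The highest root}

We use the following consequence of Terao's theorem \cite{Ter}. Let $h$ be the Coxeter number. The polynomial vector fields $X\in S\otimes\h$ such that $\alpha^3$ divides $(\alpha,X)$ for every root $\alpha$ form a free $S$-module with generators of degrees $h+d_i-1$. In particular, there is no non-zero such field of degree at most $h$.

\begin{lem}\label{lem:root}
The highest root $\theta$, which is $\omega_2$ in type $\ty E6$ and $\omega_1$ in type $\ty E7$, is good.
\end{lem}

\begin{proof}
Let $H=\theta^\perp$. For $f\in S^W$, the derivative $\partial_\theta f$ is divisible by $\theta$. Hence
\[
Q_\theta=\C[H]^{W_\theta}/\langle S^W_+\rangle=H^*(G/P_\theta)/\langle\theta\rangle .
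\]
The flag variety $G/P_\theta$ has dimension $2h-3$. By the hard Lefschetz theorem, $Q_\theta$ vanishes in polynomial degree $h$ and above.

If $X\in(S\otimes\h)^W$ then $(\theta,X)$ is odd under the reflection in $H$. So we can define an $S^W$-linear map of degree $-1$ by
\[
\psi\colon(S\otimes\h)^W\to\C[H]^{W_\theta},\qquad \psi(X)=\frac{(\theta,X)}{\theta}\Big|_H .
\]
If $\psi(X)=0$ then $\theta^3$ divides $(\theta,X)$, and the same holds for every root because all roots are conjugate. By Terao's theorem, $\psi$ is injective on fields of degree at most $h$.

The source of $\psi$ is a free $S^W$-module on the gradients of the $F_{d_i}$ \cite{Sol}. The target is a polynomial ring with degrees $d'_j$ equal to $2,3,4,5,6$ (type $\ty A5$) or $2,4,6,6,8,10$ (type $\ty D6$). We have
\[
\sum_iu^{d_i-2}=\frac{(1-u^8)(1-u^9)}{(1-u^3)(1-u^4)}\qquad\text{or}\qquad\sum_iu^{d_i-2}=\frac{(1-u^{12})(1-u^{14})}{(1-u^4)(1-u^6)}
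\]
respectively. In both cases this gives
\[
(1-u^h)\,\frac{\sum_iu^{d_i-2}}{\prod_i(1-u^{d_i})}=\frac1{\prod_j(1-u^{d'_j})}.
\]
Comparing dimensions, we see that the image of $\psi$ contains every element of degree less than $h$. Therefore, $Q_\theta$ is spanned by the elements
\[
\psi(\operatorname{grad}F_k)=\tfrac12\,\partial_\theta^2F_k\big|_H=\binom k2\sum_\nu(\theta,\nu)^2\,\nu^{k-2}\big|_H,
\]
where $\nu$ runs over the $27$ or $56$ weights. These weights are good by Lemma~\ref{lem:minuscule}, and $(\theta,\nu)$ is constant on $W_\theta$-orbits. The lemma follows from Proposition~\ref{prop:criterion}.
\end{proof}

The surjectivity of $\psi$ is a form of the known description of the normalized discriminant of a simply laced group; compare \cite{GMS}.

\subsection{The remaining end of $\ty E7$}

\begin{lem}\label{lem:omega2}
The weight $\omega=\omega_2$ of $\ty E7$ is good.
\end{lem}

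\begin{proof}
Here $W_\omega$ is the symmetric group permuting coordinates $z_1,\dots,z_7$ with $p_1=0$. With $t=\omega/7$, the $56$ weights are $\pm(3t+z_i)$ and $\pm(-t+z_i+z_j)$ for $i<j$. For $k\geq 1$, set
\[
r_k=\sum_{i<j}(z_i+z_j)^k=(7-2^{k-1})p_k+\frac12\sum_{0<l<k}\binom klp_lp_{k-l}.
\]
In $Q_\omega$, the relation $F_k=0$ reads $p_k+r_k=0$ for even $k$. The relation $\partial_\omega F_{k+1}=0$ reads $3p_k-r_k=0$ for odd $k$. Taking $k=2,5,6,\dots,10$ in turn, we find $p_2=p_5=0$ and
\[
p_6=\tfrac5{12}p_3^2,\qquad p_7=\tfrac7{12}p_3p_4,\qquad p_8=\tfrac7{24}p_4^2,\qquad p_9=\tfrac5{36}p_3^3,\qquad p_{10}=\tfrac5{16}p_3^2p_4 .
\]
In particular, $Q_\omega$ is generated by $p_3$ and $p_4$. By \eqref{eq:newton},
\[
0=e_8=-\tfrac18p_8+\tfrac1{32}p_4^2=-\tfrac1{192}p_4^2,\qquad
0=e_9=\tfrac19p_9-\tfrac1{18}p_3p_6+\tfrac1{162}p_3^3=-\tfrac1{648}p_3^3 .
\]
Thus, $Q_\omega$ is spanned by the $p_3^ap_4^b$ with $a\le2$ and $b\le1$. Equivalently, it is spanned by $1,p_3,p_4,p_6,p_7,p_{10}$. Since $p_k=\sum_i(3t+z_i)^k$ in $Q_\omega$, Proposition~\ref{prop:criterion} applies.
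\end{proof}

\section{Sums of good vectors}\label{sec:sums}

In this section we use products and brackets of exponential sums to produce new good vectors. For $\lambda,\nu\in\h$, let $K(\lambda,\nu)$ be the subspace of $S^{W_\lambda\cap W_\nu}$ spanned by the elements
\[
fg\quad\text{and}\quad D(f,g):=g\,\partial_\nu f-f\,\partial_\lambda g,\qquad f\in S^{W_\lambda},\ g\in S^{W_\nu}.
\]
It is graded. It is also stable under multiplication by $\lambda$ and $\nu$, because
\begin{equation}\label{eq:module}
\lambda D(f,g)=D(\lambda f,g)-(\lambda,\nu)fg,\qquad \nu D(f,g)=D(f,\nu g)+(\lambda,\nu)fg.
\end{equation}

\begin{defn}
The pair $(\lambda,\nu)$ is \emph{saturated} if $K(\lambda,\nu)=S^{W_\lambda\cap W_\nu}$.
\end{defn}

\begin{prop}\label{prop:sum}
Let $(\lambda,\nu)$ be a saturated pair of good vectors. Assume that $\lambda+\nu'$ is good for every $\nu'\in W\nu\smallsetminus W_\lambda\nu$. Then $\lambda+\nu$ is good.
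\end{prop}

\begin{proof}
For $f\in S^{W_\lambda}$ and $g\in S^{W_\nu}$, the algebra $\Bh$ contains
\begin{align*}
\Theta(\lambda,f)\,\Theta(\nu,g)&=\sum_{w\in W}\Theta\big(\lambda+w\nu,\ f\cdot wg\big),\\
\{\Theta(\lambda,f),\Theta(\nu,g)\}&=\sum_{w\in W}\Theta\big(\lambda+w\nu,\ wg\cdot\partial_{w\nu}f-f\cdot\partial_\lambda(wg)\big).
\end{align*}
In each sum, the terms with $w\notin W_\lambda W_\nu$ lie in $\Bh$ by assumption. The other terms are all equal to the term $w=1$. Hence $\Theta(\lambda+\nu,k)\in\Bh$ for all $k\in K(\lambda,\nu)$. Finally, $K(\lambda,\nu)=S^{W_\lambda\cap W_\nu}$ contains $S^{W_{\lambda+\nu}}$.
\end{proof}

We require three kinds of saturated pairs.

\subsection{Dominant pairs}

\begin{lem}\label{lem:dominant}
If $\lambda$ and $\nu$ are dominant weights then $(\lambda,\nu)$ is saturated.
\end{lem}

\begin{proof}
Let $P_\lambda,P_\nu\subset G$ be the corresponding standard parabolic subgroups, and set $X=P_\lambda/(P_\lambda\cap P_\nu)$. By Borel's presentation,
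\[
H^*(X)=S^{W_\lambda\cap W_\nu}/\langle S_+^{W_\lambda}\rangle .
\]
The image of $S^{W_\nu}$ in this ring is the image of the restriction map $H^*(G/P_\nu)\to H^*(X)$. This map is surjective because $X$ is a Schubert variety in $G/P_\nu$. By the graded Nakayama lemma, the products $fg$ already span $S^{W_\lambda\cap W_\nu}$.
\end{proof}

\subsection{Pairs attached to an end node}

Let $W'$ be a Weyl group with reflection representation $\h'$, and let $\varpi$ be a weight. Define
\[
T(W',\varpi)=\C[\h']^{W'_\varpi}\big/\big\langle\C[\h']^{W'}_+,\ \varpi\big\rangle .
\]

\begin{lem}\label{lem:T}
In each of the following cases, $T(W',\varpi)$ is spanned by $1$ and the elements $\partial_\varpi g$, for $g\in\C[\h']^{W'}$:
\begin{enumerate}
\item[(a)] $W'$ has type $\ty D5$ or $\ty D6$, and $\varpi$ is a half-spin weight;
\item[(b)] $W'$ has type $\ty A5$ or $\ty A6$, and $\varpi$ is the third fundamental weight;
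\item[(c)] $W'$ has type $\ty E6$, and $\varpi$ is minuscule.
\end{enumerate}
In type $\ty D5$, it is spanned by $1$ and $\partial_\varpi p_4$.
\end{lem}

\begin{proof}
Write $T=T(W',\varpi)$.

Part (a). Take $\varpi=\frac12(z_1+\dots+z_m)$, where $m=5$ or $6$. Then $T$ is the ring of symmetric polynomials modulo $p_1$, $e_m$ and all $p_{2k}$, so it is generated by $p_3$ and $p_5$. By \eqref{eq:newton},
\[
e_5=\tfrac15p_5,\quad e_6=\tfrac1{18}p_3^2,\quad e_7=\tfrac17p_7,\quad e_8=\tfrac1{15}p_3p_5,\quad e_{10}=\tfrac1{50}p_5^2+\tfrac1{21}p_3p_7
\]
in $T$. Since $e_k=0$ for $k\ge m$, the ring is spanned by $1,p_3$ if $m=5$, and by $1,p_3,p_5$ if $m=6$. It remains to note that $\partial_\varpi p_{2k}=k\,p_{2k-1}$.

Part (b). Use coordinates $z_1,\dots,z_m$, with $m=6$ or $7$. Let $c_k$ and $q_k$ be the elementary symmetric functions and the power sums in $z_1,z_2,z_3$. In $T$ we have $c_1=0$ and
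\[
\prod_{i>3}(1+z_iu)=(1+c_2u^2+c_3u^3)^{-1}.
\]
So $T$ is generated by $c_2$ and $c_3$. The coefficients of $u^5$ and $u^6$ give $c_2c_3=0$ and $c_2^3=c_3^2$. Hence $T$ is spanned by $1$ and
\[
q_2=-2c_2,\qquad q_3=3c_3,\qquad q_4=2c_2^2,\qquad q_6=3c_3^2-2c_2^3=c_3^2 .
\]
Finally, $\partial_\varpi p_{k+1}=(k+1)q_k$ in $T$.

Part (c). By symmetry we may take $\varpi=\omega_1$ and use \eqref{eq:spin} and \eqref{eq:E6}. The relations $F_2=F_5=0$ give $p_2=e_5=0$. Since
\[
\log\cosh\frac z2=\frac{z^2}8-\frac{z^4}{192}+\frac{z^6}{2880}-\frac{17z^8}{645120}+\cdots,
\]
we then have $s_6=4p_6$ and $s_8=-17p_8+\frac{35}4p_4^2$. So the relations $F_6=F_8=0$ give $p_6=0$ and $p_8=\frac7{12}p_4^2$. Thus, $T$ is the quotient of $\C[p_4]$ by the images of $F_9$ and $F_{12}$. It is finite-dimensional, which forces $p_4^3=0$. Hence $T$ is spanned by $1,p_4,p_8$. By \eqref{eq:E6}, $\partial_\varpi F_{k+1}=-2(k+1)p_k$ in $T$ for even $k\ge2$.
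\end{proof}

\begin{lem}\label{lem:endpair}
Let $i$ be an end node and $a>0$. Then the pair $(a\omega_i,\ \omega_i-\alpha_i)$ is saturated.
\end{lem}

\begin{proof}
Write $\omega=\omega_i$ and $\alpha=\alpha_i$, let $s$ be the reflection in $\alpha$, and set $\nu=s\omega=\omega-\alpha$. Let
\[
R=S^{W_\omega},\qquad N=S^{W_\omega\cap W_\nu},\qquad K=K(a\omega,\nu).
\]
Note that $\alpha\in N$, so $N\cap\alpha S=\alpha N$.

Take $f,g\in R$. Then $sg\in S^{W_\nu}$. Modulo $\alpha$, we have $sg\equiv g$ and $\partial_\omega(sg)=s(\partial_\nu g)\equiv\partial_\nu g$. Therefore
\[
D(fg,1)-D(f,sg)\equiv(1+a)\,f\,\partial_\nu g \pmod{\alpha N}.
\]
Since $\partial_\omega g\in R$ and $R\subset K$, it follows that
\[
R+R\cdot\partial_\alpha R\subset K+\alpha N .
\]

Let $W'=W_\omega$, acting on $\h'=\omega^\perp$. The projection of $-\alpha$ to $\h'$ is the fundamental weight $\varpi$ of $W'$ at the node adjacent to $i$. So $N/(R_+N+\alpha N)=T(W',\varpi)$, and $\partial_\alpha=-\partial_\varpi$ on $\C[\h']$. For the end nodes $1,2,6$ of $\ty E6$, the type of $W'$ is $\ty D5,\ty A5,\ty D5$. For the end nodes $1,2,7$ of $\ty E7$, it is $\ty D6,\ty A6,\ty E6$. In each case $(W',\varpi)$ is one of the pairs in Lemma~\ref{lem:T}. By that lemma and the graded Nakayama lemma over $R$,
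\[
N=R+R\cdot\partial_\alpha R+\alpha N=K+\alpha N .
\]
Now $\alpha K\subset K$ by \eqref{eq:module}. Hence $N=K$ by induction on degree.
\end{proof}

\subsection{One more pair in type $\ty E7$}

\begin{lem}\label{lem:lastpair}
In type $\ty E7$, the pair $(\omega_6,\ \omega_5-\omega_6)$ is saturated.
\end{lem}

\begin{proof}
Set $\lambda=\omega_6$, $\nu=\omega_5-\omega_6$, $R=S^{W_\lambda}$, $N=S^{W_\lambda\cap W_\nu}$ and $K=K(\lambda,\nu)$. The group $W_\lambda$ has type $\ty D5\times\ty A1$. The vector $\nu$ is fixed by the second factor and projects to a half-spin weight of the first. Let $g=p_4\in R$ be the quartic power sum for $\ty D5$, and let $v=\partial_\nu g$. By Lemma~\ref{lem:T} and the graded Nakayama lemma,
\[
N=R[\nu]+R[\nu]\,v .
\]
By \eqref{eq:module}, $K$ contains $R[\nu]$ and all elements $\nu^k\partial_\nu f$ with $f\in R$. We must show that it contains $R[\nu]\,v$.

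Extend $g=g_1$ to a system $g_1,\dots,g_7$ of homogeneous free generators of $R$. Let $\xi$ be a variable of degree one. Choose homogeneous $b_j\in R[\xi]$, of degree $\deg g_j-4$ and with $b_1=1$, such that $\partial_\nu g_j\in b_j(\nu)\,v+R[\nu]$. Let $\delta$ be the $\C[\xi]$-linear derivation of $R[\xi]$ with $\delta g_j=b_j$. For $F=\sum_kf_k\xi^k$ with $f_k\in R$, the chain rule gives
\[
(\delta F)(\nu)\,v\in\sum_k\nu^k\partial_\nu f_k+R[\nu]\subset K .
\]
The derivation $\delta$ lowers degree and $\delta g=1$. It is therefore surjective: a preimage of $F$ is the finite sum $\sum_{k\ge0}(-1)^kg^{k+1}\delta^k(F)/(k+1)!$. The lemma follows.
\end{proof}

\section{Generation in types $\ty E6$ and $\ty E7$}\label{sec:induction}

Before carrying out the induction, we record two standard facts about weights.

\begin{lem}\label{lem:orbits}
\begin{enumerate}
\item[(i)] If $\lambda,\nu$ are dominant and $\nu'\in W\nu\smallsetminus W_\lambda\nu$ then $(\lambda,\nu')<(\lambda,\nu)$.
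\item[(ii)] If $\nu'\in W\omega_i$ is not $\omega_i$ and is not in $W_{\omega_i}(\omega_i-\alpha_i)$ then $(\omega_i,\nu')\le|\omega_i|^2-2$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i). The difference $\nu-\nu'$ is a non-negative combination of simple roots, so $(\lambda,\nu')\le(\lambda,\nu)$. If equality holds then only simple roots of $W_\lambda$ occur. Replacing $\nu'$ by its $W_\lambda$-dominant conjugate then makes it dominant, and hence equal to $\nu$.

Part (ii). Write $\nu'=\omega_i-\beta$. By (i), $(\omega_i,\beta)$ is a positive integer. Assume that it equals $1$. Then $|\nu'|=|\omega_i|$ gives $|\beta|^2=2$, so $\beta$ is a positive root. After applying $W_{\omega_i}$, we may assume $(\beta,\alpha_j)\le0$ for all $j\ne i$. Since $\beta-\alpha_i$ is a non-negative combination of these $\alpha_j$, we get $(\beta,\alpha_i)\ge|\beta|^2=2$. Thus, $\beta=\alpha_i$, which is a contradiction.
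\end{proof}

\begin{thm}\label{thm:E67}
In types $\ty E6$ and $\ty E7$ we have $B=A$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:dense}, it suffices to show that every element of the weight lattice is good. Assume otherwise, and let $\kappa\neq0$ be a weight of minimal length that is not good. We may take $\kappa$ to be dominant.

\emph{Step 1: $\kappa$ is fundamental.} If not, then $\kappa=\lambda+\nu$ with $\lambda,\nu$ non-zero dominant weights. Both are shorter than $\kappa$, and so they are good. By Lemma~\ref{lem:orbits}(i), $\lambda+\nu'$ is also shorter than $\kappa$ for every $\nu'\in W\nu\smallsetminus W_\lambda\nu$. Then Lemma~\ref{lem:dominant} and Proposition~\ref{prop:sum} imply that $\kappa$ is good.

Thus, $\kappa=\omega_j$ for some $j$. By Proposition~\ref{prop:ends}, $j$ is not an end node.

\emph{Step 2: $j$ is not adjacent to an end node.} If $j$ is adjacent to the end node $i$ then $\kappa=\lambda+\nu$, where $\lambda=\omega_i$ and $\nu=\omega_i-\alpha_i$. These vectors are good by Proposition~\ref{prop:ends}, and the pair is saturated by Lemma~\ref{lem:endpair}. Let $\nu'\in W\nu\smallsetminus W_\lambda\nu$. If $\nu'=\omega_i$ then $\lambda+\nu'=2\omega_i$ is good, because the good vectors form a cone. Otherwise, $\lambda+\nu'$ is shorter than $\kappa$ by Lemma~\ref{lem:orbits}(ii). Once again, Proposition~\ref{prop:sum} implies that $\kappa$ is good.

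This excludes every node of $\ty E6$, and every node of $\ty E7$ other than $5$.

\emph{Step 3: $\kappa\ne\omega_5$ in type $\ty E7$.} Assume $\kappa=\omega_5$. We have
\[
|\omega_5|^2=\tfrac{15}2,\qquad|\omega_6|^2=4,\qquad|\omega_7|^2=\tfrac32 .
\]
In particular, every weight of squared length at most $\frac{11}2$ is good, and this includes $\omega_6$.

First take $\lambda=2\omega_7$ and $\nu=\omega_7-\alpha_7$, so that $\lambda+\nu=\omega_6+\omega_7$. This pair is saturated by Lemma~\ref{lem:endpair}. Let $\nu'\in W\nu\smallsetminus W_\lambda\nu$. By Lemma~\ref{lem:orbits}(ii), either $\lambda+\nu'=3\omega_7$, or $(\omega_7,\nu')\le-\frac12$ and hence $|\lambda+\nu'|^2\le\frac{11}2$. In both cases $\lambda+\nu'$ is good. Therefore, $\omega_6+\omega_7$ is good.

Now take $\lambda=\omega_6$ and $\nu=\omega_5-\omega_6=\omega_7-\alpha_7-\alpha_6\in W\omega_7$. This pair is saturated by Lemma~\ref{lem:lastpair}. Under $W_\lambda$, the $56$ weights form five orbits, of sizes $2,16,20,16,2$, on which $(\lambda,\cdot)$ takes the values $2,1,0,-1,-2$. The first orbit contains $\omega_7$ and the second contains $\nu$. For $\nu'$ in the first orbit, $\lambda+\nu'$ is conjugate to $\omega_6+\omega_7$. For $\nu'$ in the last three, $|\lambda+\nu'|^2\le\frac{11}2$. By Proposition~\ref{prop:sum}, $\lambda+\nu=\omega_5$ is good. This contradiction completes the proof.
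\end{proof}

\section{The three exceptions}\label{sec:exceptions}

In this section $W$ has type $\ty F4$, $\ty H4$ or $\ty E8$, and we set $d=8,12,12$ respectively. Let
\[
C=(x,x)(y,y)-(x,y)^2\in B^{\SL_2}.
\]

\begin{lem}\label{lem:lowdegree}
The degree $d$ part of $B^{\SL_2}$ is spanned by $C^{d/4}$.
\end{lem}

\begin{proof}
Let $2=d_1<d_2<\cdots$ be the degrees of $W$, and let $V_{d_i}$ be the spaces of polarizations of a system of basic invariants. As a ring, $B$ is generated by the Lie algebra that these spaces generate. Since $\{V_2,V_{d_i}\}\subset V_{d_i}$, this Lie algebra is spanned by the $V_{d_i}$ and by elements of degree at least $2d_2-2$. The latter number is $10,22,14$ respectively, which is greater than $d$. Hence, the degree $d$ part of $B$ is a quotient of
\[
\Sym^4V_2\oplus(V_2\otimes V_6)\oplus V_8,\qquad\Sym^6V_2\oplus V_{12},\qquad\Sym^6V_2\oplus(\Sym^2V_2\otimes V_8)\oplus V_{12}
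\]
respectively. In each case, only the first summand has non-zero $\SL_2$-invariants, and these are the multiples of $C^{d/4}$.
\end{proof}

We construct a second invariant using the quaternions $\HH$. Let $2T\subset2O$ and $2I$ be the binary tetrahedral, octahedral and icosahedral groups.

\begin{prop}\label{prop:exceptions}
There is an element of $A^{\SL_2}$ of degree $d$ that does not belong to $B$.
\end{prop}

\begin{proof}
\emph{Types $\ty F4$ and $\ty H4$.} Here $W$ acts on $\HH$ by maps of the form $x\mapsto ax\bar b$ and $x\mapsto a\bar x\bar b$, with $a,b\in2O$ or $a,b\in2I$ respectively; see \cite[Chapter~4]{CS}. Let $f$ be the octahedral quartic, respectively the icosahedral sextic, on $\im\HH$. It is not constant on the unit sphere. Set
\[
g=f(\im\bar xy)+f(\im x\bar y).
\]
This is $W$-invariant. It is $\SL_2$-invariant because both arguments are alternating in $x,y$. As $(x,y)$ runs over real orthonormal pairs, $C=1$ and $(\bar xy,x\bar y)$ runs over all pairs of unit imaginary quaternions. So $g$ is not a multiple of $C^{d/4}$, and $g\notin B$ by Lemma~\ref{lem:lowdegree}.

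\emph{Type $\ty E8$.} Summing over all pairs of roots, set
\[
g=\sum_{\alpha,\beta}(\alpha,\beta)^2\big(\alpha(x)\beta(y)-\alpha(y)\beta(x)\big)^6\in A^{\SL_2}.
\]
By Lemma~\ref{lem:lowdegree}, it suffices to find a point where $C=0$ and $g\ne0$.

In the standard coordinates on $\HH\oplus\HH$, the roots are the vectors $(a,0)$ and $(0,a)$ with $a\in\sqrt2\,(2O\smallsetminus2T)$, and the vectors $(a,b)$ with $a,b\in2T$ in the same coset of the quaternion group of order $8$. Let $\zeta=(1,\rho,\rho^2)\in\C\otimes\im\HH$, where $\rho$ is a primitive cube root of unity. Consider the alternating form $(a,a')\mapsto\zeta\cdot\im(\bar aa')$ on the first copy of $\HH$. Its Pfaffian and its squared norm are multiples of $\zeta\cdot\zeta=0$. Hence it equals $x\wedge y$ for some point $(x,y)$ with $C=0$.

We evaluate $g$ at this point. Write $\varphi(c)=(\zeta\cdot\im c)^6$. Then $\varphi=1$ on the six elements $\pm i,\pm j,\pm k$. Of the sixteen elements $\frac12(\pm1\pm i\pm j\pm k)$, twelve have $\varphi=1$ and four have $\varphi=0$. There are twelve elements of $2O\smallsetminus2T$ with non-zero real part, and they have $(\re c)^2=\frac12$ and $\varphi=\frac18$. Thus,
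\[
\sum_{2T}\varphi=18,\qquad\sum_{2T}(\re c)^2\varphi=3,\qquad\sum_{2O\smallsetminus2T}(\re c)^2\varphi=\tfrac34 .
\]
Each coset of the quaternion group consists of an orthonormal basis and its negative. So, for fixed $a,a'\in2T$, the sum of $\big((a,a')+(b,b')\big)^2$ over the $64$ choices of $b,b'$ is $64(a,a')^2+16$. Now group the terms of $g$ according to the unit quaternion $c$ in the direction of $\bar aa'$, using $(a,a')=\re(\bar aa')$. The pairs of roots of the form $(a,0)$, the mixed pairs, and the pairs of roots of the form $(a,b)$ contribute
\[
24\cdot2^8\cdot3,\qquad 2\cdot8\cdot24\cdot2^4\cdot\tfrac34,\qquad24\,(64\cdot3+16\cdot18)
\]
respectively. The roots $(0,a)$ contribute nothing. Hence $g=34560\ne0$.
\end{proof}

\begin{remark}
We make no claim of novelty for the failure in type $\ty F4$; see \cite{Wal}, \cite{Hun}. The existence of an extra invariant of degree $12$ in type $\ty E8$ is familiar from Siegel modular forms. There it underlies Maass's expression for the cusp form of weight $10$ as a theta series with harmonic coefficients.
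\end{remark}

Combining the reduction to irreducible groups with Propositions~\ref{prop:classical}, \ref{prop:H3} and \ref{prop:exceptions} and Theorem~\ref{thm:E67}, we obtain the classification.

\begin{thm}\label{thm:main}
Let $W$ be a finite Coxeter group. The Poisson algebra $\C[\h\times\h^*]^W$ is generated by $\C[\h]^W$ and $\C[\h^*]^W$ if and only if $W$ has no irreducible factor of type $\ty F4$, $\ty H4$ or $\ty E8$.
\end{thm}

\begin{remark}
Complex reflection groups give no further examples. An irreducible one that is not real has no invariants of degree one or two. So $B_+$ starts in degree at least three, and it misses the pairing between $\h$ and $\h^*$.
\end{remark}

\section{Finite codimension and Cherednik algebras}\label{sec:cherednik}

\subsection{Finite codimension}

We now apply Theorem~\ref{thm:main} to the parabolic subgroups of $W$. A similar passage to completions is used in \cite{CEET}.

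\begin{thm}\label{thm:codim}
If $W$ is irreducible then $B$ has finite codimension in $A$.
\end{thm}

\begin{proof}
The ring $A$ is finite over $S^W\otimes S^W\subset B$. Hence $B$ is finitely generated and $A/B$ is a finite $B$-module. It suffices to show that this module is supported at the origin.

First, $B$ separates $W$-orbits. Indeed, suppose all polarizations agree at $(a,b)$ and $(a',b')$. Then for each $s\in\C$, some $w\in W$ maps $a+sb$ to $a'+sb'$. One $w$ does so for two values of $s$, and this $w$ maps $(a,b)$ to $(a',b')$. Thus, over each maximal ideal of $B$ there is exactly one maximal ideal $\mathfrak m$ of $A$. By Nakayama's lemma, it remains to show that $B\to A/\mathfrak m^2$ is surjective when $\mathfrak m$ corresponds to a point $(a,b)\ne0$.

By Lemma~\ref{lem:gl2}, we may replace $(a,b)$ by a general point of its $\GL_2$-orbit. Then $W_a=W_b=:W'$. This is a proper parabolic subgroup, so it has no factor of type $\ty F4$, $\ty H4$ or $\ty E8$. The completion of $A$ at $\mathfrak m$ is $\C[[x-a,y-b]]^{W'}$, and the closure of $B$ in it is a Poisson subalgebra. The map $\h/W'\to\h/W$ is \'etale at $a$ and at $b$, so this closure contains $\C[x-a]^{W'}$ and $\C[y-b]^{W'}$. By Theorem~\ref{thm:main} for $W'$, it contains $\C[x-a,y-b]^{W'}$. Therefore, $B$ is dense in the completion, and it surjects onto $A/\mathfrak m^2$.
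\end{proof}

\subsection{Spherical subalgebras}

Let $H_{t,c}$ be the rational Cherednik algebra of $W$, let $e\in\C W$ be the trivial idempotent, and set $U_{t,c}=eH_{t,c}e$. We need the following facts from \cite{EG}. The algebra $U_{t,c}$ is filtered, with $\gr U_{t,c}=A$. It contains copies of $\C[\h]^W$ and $\C[\h^*]^W$, whose symbols are the generators of $B$. If $t\ne0$, the commutator lowers the filtration by two and induces a non-zero multiple of the Poisson bracket on $A$. If $t=0$, then $U_{0,c}\cong Z(H_{0,c})$ is commutative, and it carries a Poisson bracket with the same property.

Recall that $U'_{t,c}$ is the subalgebra, or for $t=0$ the Poisson subalgebra, generated by $\C[\h]^W$ and $\C[\h^*]^W$.

\begin{cor}\label{cor:cherednik}
Let $W$ be irreducible and $t,c$ arbitrary.
\begin{enumerate}
\item[(i)] If $W$ is not of type $\ty F4$, $\ty H4$ or $\ty E8$ then $U'_{t,c}=U_{t,c}$.
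\item[(ii)] In all types, $\dim U_{t,c}/U'_{t,c}\le\dim A/B<\infty$.
\item[(iii)] If $t\ne0$ and $U_{t,c}$ has no non-zero finite-dimensional modules then $U'_{t,c}=U_{t,c}$.
\end{enumerate}
\end{cor}

\begin{proof}
Write $U=U_{t,c}$ and give $U'=U'_{t,c}$ the induced filtration. By the facts above, $\gr U'$ is a Poisson subalgebra of $A$ containing $B$. Hence
\[
\dim U/U'=\dim A/\gr U'\le\dim A/B .
\]
Parts (i) and (ii) now follow from Theorems~\ref{thm:main} and \ref{thm:codim}.

For (iii), let $I$ be the annihilator of the finite-dimensional left $U'$-module $U/U'$. It has finite codimension in $U'$, and hence in $U$. Thus, $U/IU$ is a finite-dimensional right $U$-module. Its dual is a finite-dimensional left module, so it is zero. We conclude that $U=IU\subset U'$.
\end{proof}

\end{document}
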